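\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\Inf}{\operatorname{Inf}}

\begin{document}

\begin{center}
{\Large\bf A classification of the universal laws for homogeneous sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
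\end{center}

{\small\noindent{\bf Abstract}: A centered law with unit variance is universal if every central limit theorem for homogeneous sums based on it remains valid for all other such laws. We prove that, for sums of any fixed order $q\geq2$ whose largest coefficient tends to zero, every law is universal except the Rademacher law. No moment beyond the second is required. The condition on the coefficients can be omitted when $\E\exp(c|X|^{2q})=\infty$ for all $c>0$, and this threshold is sharp. For sums with vanishing coefficients we also obtain necessary and sufficient conditions for asymptotic normality, which cover the Walsh chaos. For chaos expansions involving all orders, the universal laws are exactly those that are not sub-Gaussian.}

\section{Introduction}

\subsection{Overview}

A homogeneous sum is a multilinear form in independent random variables, which we call its {\it inputs}. Nourdin, Peccati and Reinert \cite{npr} discovered that a Central Limit Theorem (CLT) for homogeneous sums of a fixed order $q\geq2$ with Gaussian inputs implies the same CLT for all centered inputs with unit variance. In their terminology, the Gaussian law is {\it universal}. They also noticed that the Rademacher law is not. Peccati and Zheng \cite{pz} asked whether there are further universal laws, and proved that the Poisson laws are among them.

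In this paper we determine all the universal laws, for sums in which no single term carries a positive fraction of the variance. For identically distributed inputs, our main result reads as follows.

\begin{quote}
{\sl Consider normalized homogeneous sums of a fixed order whose largest coefficient tends to zero. If they satisfy a CLT for one input law other than the Rademacher law, then they satisfy it for every input law.} (See Theorem \ref{t:main}.)
\end{quote}

The assumption on the coefficients is the classical requirement that the summands be individually negligible. It holds whenever the conclusion does. For $q\geq2$ it is much weaker than the assumption of {\it small influences}, which underlies de Jong's theorem \cite{dj} and the invariance principles of \cite{rotar,moo}. We show that it is automatic, even for non-identically distributed inputs, unless the inputs have extremely light tails (Theorem \ref{t:tails}). This recovers the universality statements of \cite{npr,pz} with no assumption on the coefficients, and extends them to the Gamma, geometric and log-normal laws, for instance, and to every law having an infinite moment.

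The most general earlier result known to us is due to Nourdin, Peccati, Poly and Simone \cite{npps}: a law is universal if $\E[X^3]=0$ and $3\leq\E[X^4]<\infty$. Like \cite{npr,pz}, and like the later work on the Poisson space \cite{dp,dvz}, it rests on a `fourth moment theorem' in the spirit of Nualart and Peccati \cite{nuapec}. The closest precedent of our dichotomy is due to Bhattacharya, Das, Mukherjee and Mukherjee \cite[Section 1.2]{bdmm}. They established it for $q=2$ and i.i.d.\ inputs, when the coefficients are proportional to the adjacency matrix of a graph. In that setting a fourth moment theorem is again available. Herry, Malicet and Poly \cite{hmp} described all limits in law of polynomials of bounded degree in i.i.d.\ inputs having moments of all orders. From \cite{bdmm,hmp} we take the idea of keeping the influential inputs and making the others Gaussian.

In the generality considered here the fourth moment theorem is false (Remark \ref{r:fmt}), and we work instead with moments of large order. A Bernstein--Markov inequality shows that a Gaussian polynomial whose moments grow at a sub-Gaussian rate has small contractions. We apply this fact conditionally on the influential inputs, and find that a CLT forces the conditional variance to be asymptotically constant. For a homogeneous sum, this is possible only if the influential inputs are random signs.

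\subsection{Framework and motivation}

Throughout, $N$ is a standard Gaussian random variable and $\|\xi\|_p=(\E|\xi|^p)^{1/p}$. We call $\xi$ {\it sub-Gaussian} if $\E\exp(c\xi^2)<\infty$ for some $c>0$ or, equivalently, if $\|\xi\|_p=O(\sqrt p)$ as $p\to\infty$.

\begin{definition}[Inputs]
An {\bf input sequence} is a sequence $\X=\{X_i:i\geq1\}$ of independent centered random variables with unit variance, such that $\{X_i^2\}$ is uniformly integrable. We write $\LL(\X)$ for the weak closure of the set of the laws of the $X_i$.
\end{definition}

The set $\LL(\X)$ is compact, and its elements are centered with unit variance. For i.i.d.\ variables uniform integrability is automatic and $\LL(\X)$ is a singleton. Different input sequences are always taken to be independent of each other.

\begin{example}\label{ex:inputs}
We denote by $\G=\{G_i\}$ an i.i.d.\ standard Gaussian sequence, and by ${\bf E}=\{e_i\}$ an i.i.d.\ sequence with the {\it Rademacher law} $\frac12(\delta_{-1}+\delta_1)$. The sequence ${\bf P}$ studied in \cite{pz} consists of standardized Poisson variables whose parameters satisfy $\inf_i\lambda_i>0$. The set $\LL({\bf P})$ is made of standardized Poisson laws, together with the Gaussian law if $\sup_i\lambda_i=\infty$.
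\end{example}

\begin{definition}[Homogeneous sums]
An {\bf array} is a finitely supported real function $a$ on the non-empty finite subsets of $\{1,2,\ldots\}$. We set
\[
Q(a,\X)=\sum_S a(S)X_S,\qquad X_S=\prod_{i\in S}X_i,\qquad \|a\|^2=\sum_Sa(S)^2=\E[Q(a,\X)^2].
\]
The array is {\bf normalized} if $\|a\|=1$. It has {\bf order at most} $q$ if $a(S)=0$ for $|S|>q$. It is {\bf homogeneous of order} $q$ if $a(S)=0$ for $|S|\neq q$, and $Q(a,\X)$ is then a {\bf homogeneous sum}.
\end{definition}

The homogeneous sums of order $q$ based on ${\bf E}$ span the $q$th {\it Walsh chaos}. The {\it kernel} of a homogeneous array of order $q$ is the symmetric function $f(i_1,\ldots,i_q)=a(\{i_1,\ldots,i_q\})/q!$, which vanishes on diagonals. For symmetric functions $f$ and $g$, the {\it contraction} $f\otimes_rg$ is obtained from the tensor product by identifying $r$ arguments of $f$ with $r$ arguments of $g$ and summing over them. Norms of kernels are $\ell^2$ norms. We also put
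\[
m(a)=\max_S|a(S)|,\qquad \Inf_i(a)=\sum_{S\ni i}a(S)^2,\qquad \tau(a)=\max_i\Inf_i(a).
\]
The number $\Inf_i(a)$ is the {\it influence} of the $i$th input. Clearly $m(a)^2\leq\tau(a)$, and $\sum_i\Inf_i(a)\leq q\|a\|^2$ if $a$ has order at most $q$.

\begin{definition}[Universality]
Let $\{a_n\}$ be a sequence of normalized arrays. It is {\bf negligible} if $m(a_n)\to0$. It {\bf satisfies the CLT for} $\X$ if $Q(a_n,\X)$ converges in law to $N$. It satisfies a {\bf universal CLT} if this holds for every input sequence. We say that $\X$ is {\bf universal} for a class of sequences of normalized arrays if every member of the class that satisfies the CLT for $\X$ satisfies a universal CLT.
\end{definition}

\begin{theorem}[See \cite{nuapec,npr}]\label{t:npr}
Let $a_n$ be normalized and homogeneous of order $q\geq2$, with kernels $f_n$. Then $\{a_n\}$ satisfies the CLT for $\G$ if and only if
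\begin{equation}\label{e:contr}
\|f_n\otimes_rf_n\|\to0,\qquad r=1,\ldots,q-1.
\end{equation}
In this case $\tau(a_n)\leq q\,q!\,\|f_n\otimes_{q-1}f_n\|\to0$, and the CLT is universal.
\end{theorem}

For our class of inputs, the last assertion follows from Lemma \ref{l:swap} below. On the other hand, $n^{-1/2}X_1(X_2+\cdots+X_{n+1})$ converges in law to $X_1N$, with independent factors. This limit is Gaussian for $\X={\bf E}$ but not for $\X=\G$. Hence ${\bf E}$ fails to be universal, even for negligible sequences.

\begin{problem}
Which input sequences are universal? Is the Walsh chaos one exception among many, or is it the only one?
\end{problem}

Section \ref{s:prelim} collects standard tools. The answers are stated in Section \ref{s:main}, first for homogeneous sums, then for sums involving several orders, and finally for random vectors. Section \ref{s:proofs} contains the main estimates and the proofs.

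\section{Some preliminaries}\label{s:prelim}

Unless otherwise stated, $C$ denotes a finite constant that depends only on $q$ and may change from line to line.

\subsection{Moment bounds and replacement of inputs}

We use the following hypercontractive bound (see \cite{moo} and \cite[Lemma 4.2]{npr}). If $p\geq2$, $L\geq1$, and the $Z_i$ are independent and centered with $\|Z_i\|_p\leq L$, then
\begin{equation}\label{e:hyper}
\|Q(a,\Z)\|_p\leq C_{p,q}\,L^q\|a\|
\end{equation}
for every array of order at most $q$. Given input sequences $\X$ and $\Y$, a {\it hybrid} is a sequence $\Z$ such that, for some set $H$, one has $Z_i=X_i$ for $i\in H$ and $Z_i=Y_i$ for $i\notin H$.

\begin{lemma}\label{l:ui}
Let $\mathcal U$ be the family of all $Q(a,\Z)$, where $a$ has order at most $q$, $\|a\|\leq1$, and $\Z$ is a hybrid of $\X$ and $\Y$. Then $\{U^2:U\in\mathcal U\}$ is uniformly integrable.
\end{lemma}

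\begin{proof}
Let $Z_i'=Z_i\1_{\{|Z_i|\leq L\}}-\E[Z_i\1_{\{|Z_i|\leq L\}}]$. Then $\|Z_i'\|_2\leq1$ and $\|Z_i-Z_i'\|_2\leq\eta(L)$, where $\eta$ depends only on $\X,\Y$ and $\eta(L)\to0$ as $L\to\infty$. The variables $Z_S-Z'_S$ are orthogonal for distinct sets $S$, and $\|Z_S-Z_S'\|_2\leq|S|\eta(L)$ by telescoping. Hence $\|Q(a,\Z)-Q(a,\Z')\|_2\leq q\eta(L)$. For each $L$, the variables $Q(a,\Z')$ are bounded in $L^4$ by (\ref{e:hyper}), and the claim follows.
\end{proof}

The next lemma is a version of the invariance principle of \cite{rotar,moo}. The Wasserstein distance $d_W(U,U')$ is the supremum of $|\E h(U)-\E h(U')|$ over $1$-Lipschitz functions $h$.

\begin{lemma}\label{l:swap}
Given $\X$, $\Y$ and $q$, there is a function $\omega$, with $\omega(s)\to0$ as $s\to0$, having the following property. Let $a$ have order at most $q$ and $\|a\|\leq1$. Let $\Z$ be the hybrid associated with a set $H$, and assume that $\Inf_i(a)\leq\varepsilon\leq1$ for all $i\notin H$. Then, for $h$ of class $C^3$,
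\begin{equation}\label{e:swap}
|\E h(Q(a,\X))-\E h(Q(a,\Z))|\leq2q\,\omega(\sqrt\varepsilon)\max(\|h''\|_\infty,\|h'''\|_\infty).
\end{equation}
If all the inputs have third absolute moments at most $B$, then $d_W(Q(a,\X),Q(a,\Z))\leq C_{q,B}\,\varepsilon^{1/6}$.
\end{lemma}

\begin{proof}
Set $\omega(s)=\sup_{U\in\mathcal U}\E[U^2\min(1,s|U|)]$, which tends to zero with $s$ by Lemma \ref{l:ui}. We may assume that the maximum in (\ref{e:swap}) is at most $1$. Replace the inputs outside $H$ one at a time. At step $i$ we compare $\alpha+X_i\beta$ with $\alpha+Y_i\beta$, where $(\alpha,\beta)$ is independent of $(X_i,Y_i)$. The second order Taylor polynomials at $\alpha$ have equal expectations, and the remainder for an increment $y$ is at most $y^2\min(1,|y|)$. Both $X_i\beta$ and $Y_i\beta$ belong to $\Inf_i(a)^{1/2}\,\mathcal U$. The step therefore costs at most $2\Inf_i(a)\,\omega(\sqrt\varepsilon)$, and (\ref{e:swap}) follows by summation.

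With bounded third moments, (\ref{e:hyper}) gives $\omega(s)\leq C_{q,B}\,s$. Apply (\ref{e:swap}) to $\E h(\cdot+sN)$, with $h$ being $1$-Lipschitz and $s\leq1$. This bounds the Wasserstein distance by $2s+C_{q,B}\sqrt\varepsilon/s^2$, and we take $s=\varepsilon^{1/6}$.
\end{proof}

\subsection{Gaussian polynomials and contractions}

We refer to \cite{book} for the background of this subsection. A polynomial $P$ of degree at most $q$ in finitely many $G_i$ has a chaotic decomposition
\[
P=A+\sum_{k=1}^qP_k,\qquad P_k=I_k(g_k),
\]
where $A=\E[P]$, the kernels $g_k$ are symmetric, and $I_k$ is the multiple Wiener--It\^o integral. When $g_k$ vanishes on diagonals, $I_k(g_k)=\sum g_k(i_1,\ldots,i_k)G_{i_1}\cdots G_{i_k}$. We put
\begin{equation}\label{e:Vk}
V=\var(P)=\sum_{k=1}^qk!\,\|g_k\|^2,\qquad \kappa=\max_{1\leq r<k\leq q}\|g_k\otimes_rg_k\|.
\end{equation}
We need three known inequalities. For $p\geq2$ and $1\leq r<k$,
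\begin{gather}
\|P\|_p\leq p^{q/2}\|P\|_2,\label{e:nelson}\\
\|g_k\otimes_rg_k\|^2\leq\E[P_k^4]-3\E[P_k^2]^2\leq3\var(|\nabla P_k|^2),\label{e:nol}\\
\big\||\nabla P|\big\|_p\leq Cp^{-1/2}\|P\|_p.\label{e:bm}
\end{gather}
The first is Gaussian hypercontractivity, and the second is contained in \cite[Lemma 5.2.4]{book}. The third is a Bernstein--Markov inequality, proved by Eskenazis and Ivanisvili \cite{ei} with a rotation argument of Maurey and Pisier, which we recall. Let $\G'$ be an independent copy of $\G$. The function $t\mapsto P(\G\cos t+\G'\sin t)$ is a trigonometric polynomial of degree at most $q$. Bernstein's inequality in $L^p(dt)$ and rotation invariance give $\|\langle\nabla P(\G),\G'\rangle\|_p\leq q\|P\|_p$. The left-hand side equals $\|N\|_p\big\||\nabla P|\big\|_p$, and $\|N\|_p$ is of order $\sqrt p$.

The following estimate is a standard one in the Malliavin--Stein method.

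\begin{lemma}\label{l:stein}
For all real $t$, one has $|\E e^{itP}-e^{itA-t^2V/2}|\leq Ct^2\sqrt{V\kappa}$.
\end{lemma}

\begin{proof}
We may assume that $A=0$. Let $W=\sum_{k,l}k^{-1}\langle\nabla P_k,\nabla P_l\rangle$, so that $\E[W]=V$. Gaussian integration by parts shows that $\psi(t)=\E e^{itP}$ satisfies $\psi'(t)=-t\,\E[We^{itP}]$. Hence $|\psi'(t)+tV\psi(t)|\leq|t|\var(W)^{1/2}$, and so $|\psi(t)-e^{-t^2V/2}|\leq t^2\var(W)^{1/2}$. By the product formula, $W-V$ is a linear combination, with coefficients bounded in terms of $q$, of multiple integrals of the kernels $g_k\otimes_rg_l$ with $1\leq r\leq l\leq k$ and $r<k$. For these kernels,
\[
\|g_k\otimes_rg_l\|^2=\langle g_k\otimes_{k-r}g_k,\,g_l\otimes_{l-r}g_l\rangle\leq\kappa\|g_l\|^2\leq\kappa V.\qedhere
\]
\end{proof}

\section{Main results}\label{s:main}

\subsection{One-dimensional case: the universal laws}

\begin{theorem}[Classification]\label{t:main}
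Fix $q\geq2$ and an input sequence $\X$. The following properties are equivalent.
\begin{itemize}
\item[\bf(1)] $\X$ is universal for negligible sequences of homogeneous arrays of order $q$;
\item[\bf(2)] the Rademacher law does not belong to $\LL(\X)$;
\item[\bf(3)] $\theta:=\inf_i\E|X_i^2-1|>0$.
\end{itemize}
When they hold, a negligible sequence of homogeneous arrays of order $q$ satisfies the CLT for $\X$ if and only if its kernels satisfy {\rm(\ref{e:contr})}.
\end{theorem}

The theorem applies, for example, to the uniform law and to every biased Bernoulli law, however small the bias. For most unbounded laws, negligibility need not be assumed.

\begin{theorem}[A sharp tail condition]\label{t:tails}
Fix $q\geq2$.
\begin{itemize}
\item[\bf(a)] Assume that no product of $q$ independent variables with laws in $\LL(\X)$ is sub-Gaussian. Then $\X$ is universal for all sequences of homogeneous arrays of order $q$. For i.i.d.\ inputs, the assumption is equivalent to
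\begin{equation}\label{e:tail}
\E\exp(c|X_1|^{2q})=\infty\quad\text{for every }c>0.
\end{equation}
\item[\bf(b)] There is an i.i.d.\ input sequence that is not universal for this class, although the expectation in {\rm(\ref{e:tail})} is infinite for every $c>1/(2q)$.
\end{itemize}
\end{theorem}

\begin{remark}
Every law in $\LL({\bf P})$ has non-negative cumulants, so its even moments dominate those of $N$. A product of $q$ independent variables with such laws thus has $L^p$ norm at least $\|N\|_p^q$ for even $p$, and is not sub-Gaussian. Hence part {\bf(a)} contains the universality of ${\bf P}$ proved in \cite{pz}.

We do not classify the laws violating (\ref{e:tail}) that are universal without the negligibility assumption. Both behaviours occur among the non-Rademacher ones, by part {\bf(b)} and by \cite{npps}.
\end{remark}

Theorem \ref{t:main} will be deduced from a criterion valid for all inputs. For a normalized array $a$ of order at most $q$, define the set of influential indices
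\begin{equation}\label{e:H}
H=\{i:\Inf_i(a)>m(a)^{1/q}\}.
\end{equation}
Once the inputs in $H$ are frozen, $Q(a,\X)$ is a polynomial in the remaining ones. Its constant term and its kernels are
\begin{equation}\label{e:frozen}
A=\sum_{\emptyset\neq S\subset H}a(S)X_S,\qquad
g_k(i_1,\ldots,i_k)=\frac1{k!}\sum_{S\subset H}a(S\cup\{i_1,\ldots,i_k\})X_S.
\end{equation}
Here $X_\emptyset=1$, the indices $i_1,\ldots,i_k$ are distinct and outside $H$, and $g_k=0$ at all other points. Define the random variables $V$ and $\kappa$ from these kernels as in (\ref{e:Vk}). When $a=a_n$, we write $H_n$, $A_n$, $V_n$ and $\kappa_n$.

\begin{theorem}[Necessary and sufficient conditions]\label{t:crit}
Let $\X$ be any input sequence, and let $\{a_n\}$ be a negligible sequence of normalized arrays of order at most $q$, where $q\geq2$. Then $\{a_n\}$ satisfies the CLT for $\X$ if and only if $V_n\to1$ and $\kappa_n\to0$ in probability.
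\end{theorem}

\begin{remark}[The Walsh chaos]
For $\X={\bf E}$, small influences are not necessary for a CLT, and convergence of the fourth moment is not sufficient \cite{dk}. Here $\kappa_n\leq V_n$, and $V_n$ is bounded in every $L^p$ by (\ref{e:hyper}). The criterion therefore says that $\var(V)$ and the quantities $\E\|g_k\otimes_rg_k\|^2$ tend to zero; these are explicit quartic forms in the coefficients. For homogeneous sums of order $2$, put $M_n(i,j)=a_n(\{i,j\})$. The conditions are then that the restriction of the matrix $M_n$ to $H_n^c\times H_n^c$ tends to zero in operator norm, and that
\[
\sum_{i,i'\in H_n,\ i\neq i'}\Big(\sum_{j\notin H_n}M_n(i,j)M_n(i',j)\Big)^2\to0.
\]
\end{remark}

\begin{remark}[Universality without a fourth moment theorem]\label{r:fmt}
Let $\X$ be i.i.d.\ with a finite fourth moment. Let $U_1,U_2,U_3$ be the normalized sums of three disjoint blocks of $n$ inputs with indices larger than $3$, and consider the homogeneous sum
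\[
X_2X_3U_1+X_1X_3U_2+X_1X_2U_3-sU_1U_2U_3.
\]
Its coefficients tend to zero, and its fourth cumulant converges to a polynomial in $s$, $\E[X_1^3]$ and $\E[X_1^4]$. For $\X={\bf E}$, the limit in law is a random sign times $G_1+G_2+G_3-sG_1G_2G_3$, so this polynomial equals $-24s+36s^2+24s^4$. It is negative at $s=1/3$ and positive at $s=1$. Hence, whenever $(\E[X_1^3],\E[X_1^4])$ is close to $(0,1)$, some choice of $s$ makes the normalized fourth moments converge to $3$. But the influence of $X_1$ does not vanish. By Theorems \ref{t:main} and \ref{t:npr}, there is no CLT for any such non-Rademacher law.
\end{remark}

The proof of Theorem \ref{t:main} is effective. We have not tried to optimize the exponents in the next statement.

\begin{proposition}\label{p:rate}
Let $\X$ and $\Y$ be input sequences with third absolute moments at most $B$, and assume that $\theta=\inf_i\E|X_i^2-1|>0$. Let $a$ be normalized and homogeneous of order $q\geq2$. If $d_W(Q(a,\X),N)+m(a)\leq\delta\leq1/2$, then
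\[
\tau(a)\leq C(\log1/\delta)^{-1/9},\qquad d_W(Q(a,\Y),N)\leq C(\log1/\delta)^{-1/54},
\]
where $C$ depends only on $q$, $B$ and $\theta$.
\end{proposition}

\subsection{Sums involving several orders}

A sequence of normalized arrays is called {\it tight} if
\[
\lim_{q\to\infty}\sup_n\sum_{|S|>q}a_n(S)^2=0.
\]
This is the usual condition under which a chaos expansion can be studied one order at a time. The set of exceptional laws grows with the class of arrays, and it can again be identified exactly.

\begin{theorem}\label{t:orders}
Let $\X$ be an input sequence.
\begin{itemize}
\item[\bf(a)] Fix $q\geq2$. Then $\X$ is universal for negligible sequences of order at most $q$ if and only if no law in $\LL(\X)$ is supported by two points.
\item[\bf(b)] $\X$ is universal for tight sequences if and only if no law in $\LL(\X)$ is sub-Gaussian. The same holds for the class of sequences that are both tight and negligible.
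\end{itemize}
\end{theorem}

Thus i.i.d.\ Poisson inputs are universal for all orders taken together, whereas Gaussian inputs are not.

The next result needs neither negligibility nor a tail condition. It shows that the set of symmetric laws for which a given sequence of bounded order satisfies the CLT is empty, is a singleton, or contains them all. Its second case is a converse to the invariance principle. Characterizations of a symmetric law through one fixed quadratic form were studied in \cite{cpu}.

\begin{proposition}\label{p:two}
Let $\X$ and $\Y$ be i.i.d.\ input sequences with distinct symmetric laws, and let $a_n$ be normalized arrays of order at most $q$. Assume that $Q(a_n,\X)$ and $Q(a_n,\Y)$ have the same limit in law. If this limit is $N$, or if $\Y=\G$, then $\tau(a_n)\to0$.
\end{proposition}

\subsection{Multi-dimensional case}

Peccati and Tudor \cite{ptudor} proved that, for vectors of multiple Gaussian integrals of fixed orders with converging covariances, componentwise convergence to Gaussian implies joint convergence (see also \cite[Theorem 6.2.3]{book}). Theorem \ref{t:main} transfers this property to general inputs.

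\begin{theorem}\label{t:multi}
Assume that the Rademacher law does not belong to $\LL(\X)$. For $j=1,\ldots,d$, let $\{a_{n,j}\}$ be a negligible sequence of normalized homogeneous arrays of order $q_j\geq1$. Assume that $\sum_Sa_{n,j}(S)a_{n,l}(S)\to\Sigma(j,l)$ for all $j,l$. The following properties are equivalent.
\begin{itemize}
\item[\bf(1)] Each $Q(a_{n,j},\X)$ converges in law to $N$;
\item[\bf(2)] $(Q(a_{n,j},\X))_{j\leq d}$ converges in law to $\mathcal N_d(0,\Sigma)$;
\item[\bf(3)] $(Q(a_{n,j},\Y))_{j\leq d}$ converges in law to $\mathcal N_d(0,\Sigma)$ for every input sequence $\Y$.
\end{itemize}
\end{theorem}

For Rademacher inputs, {\bf(1)} does not imply {\bf(2)}, as the vectors $n^{-1/2}(e_3+\cdots+e_{n+2})\,(e_1,e_2)$ show.

\section{Proofs}\label{s:proofs}

\subsection{Three technical results}

We first bound contractions by moments of large order. The point is that the right-hand side below is of order $p^{-1/2}$ when $\|P\|_{2p}$ is of order $\sqrt p$. The qualitative consequence, that a sub-Gaussian limit of Gaussian polynomials of bounded degree is Gaussian, can also be derived from \cite{hmp} or from Lata{\l}a's moment estimates \cite{latala}.

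\begin{proposition}\label{p:key}
Let $P$ be a Gaussian polynomial of degree at most $q$, and define $\kappa$ by {\rm(\ref{e:Vk})}. For every $p\geq2$,
\[
\kappa\leq Cp^{-3/2}\|P\|_{2p}^2.
\]
\end{proposition}

\begin{proof}
For $\rho\in[0,1]$, the Ornstein--Uhlenbeck operator $T_\rho P=A+\sum_k\rho^kP_k$ is a contraction of $L^{2p}$. By Lagrange interpolation, $P_k$ is a linear combination of $T_0P,T_{1/q}P,\ldots,T_1P$ with coefficients depending only on $k$ and $q$. Thus $\|P_k\|_{2p}\leq C\|P\|_{2p}$, with $C$ independent of $p$.

The polynomial $\Gamma=|\nabla P_k|^2$ has degree at most $2q$. We apply the Gaussian Poincar\'e inequality, then (\ref{e:bm}) to $\Gamma$, and then (\ref{e:bm}) to $P_k$:
\[
\var(\Gamma)^{1/2}\leq\big\||\nabla\Gamma|\big\|_p\leq Cp^{-1/2}\|\Gamma\|_p
=Cp^{-1/2}\big\||\nabla P_k|\big\|_{2p}^2\leq Cp^{-3/2}\|P_k\|_{2p}^2.
\]
The conclusion follows from (\ref{e:nol}).
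\end{proof}

\medskip

Now let $a$ be a normalized array of order at most $q$, and let $H$ be given by (\ref{e:H}). Put $F=Q(a,\Z)$, where $Z_i=X_i$ for $i\in H$ and $Z_i=G_i$ otherwise. Let $\mathcal F=\sigma(X_i:i\in H)$. Conditionally on $\mathcal F$, the variable $F$ is a Gaussian polynomial with constant term and kernels (\ref{e:frozen}). In particular,
\begin{equation}\label{e:cond}
\E[F^2\,|\,\mathcal F]=A^2+V,\qquad \E[A^2+V]=1.
\end{equation}
Since the influences sum to at most $q$, we have $|H|\leq q\,m(a)^{-1/q}$. The set $H$ has at most $|H|^q$ non-empty subsets with at most $q$ elements. Therefore
\begin{equation}\label{e:A}
\E[A^2]\leq|H|^qm(a)^2\leq q^q\,m(a).
\end{equation}
The variable $F$ may have no moment beyond the second. The next proof avoids this difficulty by discarding an $\mathcal F$-measurable event of small probability.

\begin{proposition}\label{p:cond}
Let $p\geq2$ be an integer, and assume that
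\begin{equation}\label{e:close}
d_W(F,N)\leq\tfrac14(4p)^{-4p(q+1)}.
\end{equation}
Then the event $\Omega_p=\{A^2+V\leq p\}$ has probability at least $1-1/p$, and
\begin{itemize}
\item[\bf(a)] $\E[\kappa\1_{\Omega_p}]\leq Cp^{-1/2}$;
\item[\bf(b)] $\E|A^2+V-1|\leq C\big(p^{-1/8}+m(a)^{1/4}\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
The bound on $\p(\Omega_p)$ follows from (\ref{e:cond}) and Markov's inequality.

{\bf(a)} Set $T=(4p)^{q+1}$. Applying (\ref{e:nelson}) conditionally on $\mathcal F$, we get
\[
\E[F^{4p}\1_{\Omega_p}]\leq(4p)^{2pq}p^{2p}\leq T^{2p},
\qquad\text{so that}\qquad
\E[F^{2p}\1_{\Omega_p}\1_{\{|F|>T\}}]\leq1.
\]
The Kolmogorov distance $\Delta$ between $F$ and $N$ satisfies $\Delta\leq d_W(F,N)^{1/2}\leq\frac12T^{-2p}$. Hence
\[
\E[\min(|F|,T)^{2p}]=\int_0^T2pu^{2p-1}\p(|F|>u)\,du\leq\E[N^{2p}]+2\Delta T^{2p}\leq\E[N^{2p}]+1.
\]
Together, these estimates give $\E[F^{2p}\1_{\Omega_p}]\leq(2p-1)!!+2\leq(2p)^p$. Proposition \ref{p:key}, applied conditionally, says that $\kappa\leq Cp^{-3/2}\E[F^{2p}\,|\,\mathcal F]^{1/p}$. Since $\Omega_p\in\mathcal F$, Jensen's inequality yields
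\[
\E[\kappa\1_{\Omega_p}]\leq Cp^{-3/2}\,\E[F^{2p}\1_{\Omega_p}]^{1/p}\leq Cp^{-1/2}.
\]

{\bf(b)} Apply Lemma \ref{l:stein} conditionally, with $t=1$. By the Cauchy--Schwarz inequality, the bound $\E[V]\leq1$ and part {\bf(a)},
\[
|\E e^{iF}-\E e^{iA-V/2}|\leq C\,\E[\sqrt{V\kappa}\,\1_{\Omega_p}]+2/p\leq Cp^{-1/4}.
\]
In view of (\ref{e:close}) and (\ref{e:A}), it follows that
\[
|\E e^{-V/2}-e^{-1/2}|\leq C\eta,\qquad\text{where }\eta=p^{-1/4}+m(a)^{1/2}\leq2.
\]
Consider $\varphi(v)=e^{-v/2}-e^{-1/2}+\frac12e^{-1/2}(v-1)$. This function satisfies $\varphi''>0$ and $\varphi(1)=\varphi'(1)=0$. Hence $\varphi(v)\geq c\min(|v-1|,|v-1|^2)$ for $v\geq0$, with an absolute constant $c>0$. Since $\E[V]\leq1$, we have $\E\varphi(V)\leq C\eta$. Separating the cases $|V-1|>1$ and $|V-1|\leq1$, we obtain $\E|V-1|\leq C(\eta+\sqrt\eta)\leq C\sqrt\eta$. Another application of (\ref{e:A}) gives {\bf(b)}.
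\end{proof}

\medskip

The last result says that an influential input cannot have heavier tails than the limit.

\begin{proposition}\label{p:tail}
Let $\{a_n\}$ be a tight sequence of normalized arrays.
\begin{itemize}
\item[\bf(a)] Assume that $Q(a_n,\X)$ converges in law to $W$ and that $\tau(a_n)\not\to0$. Then there are a variable $\xi$ with law in $\LL(\X)$ and a constant $K$ such that $\|\xi\|_p\leq K\|W\|_p$ for all $p\geq2$.
\item[\bf(b)] The sequence satisfies a universal CLT if and only if $\tau(a_n)\to0$ and it satisfies the CLT for some input sequence.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf(a)} Along a subsequence, choose $i_n$ such that $\Inf_{i_n}(a_n)\to b>0$. Write $Q(a_n,\X)=\alpha_n+X_{i_n}\beta_n$, where $(\alpha_n,\beta_n)$ does not involve $X_{i_n}$. Along a further subsequence, $(\alpha_n,\beta_n,X_{i_n})$ converges in law to some $(\alpha,\beta,\xi)$. Here $\xi$ is independent of $(\alpha,\beta)$, and $\alpha+\xi\beta$ has the law of $W$. By tightness and Lemma \ref{l:ui}, the $\beta_n^2$ are uniformly integrable, so that $\E[\beta^2]=b$. Let $\xi'$ be a copy of $\xi$ independent of $(\alpha,\beta,\xi)$. Since $\xi$ is centered,
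\[
\sqrt b\,\|\xi\|_p\leq\|\beta\|_p\|\xi-\xi'\|_p=\|(\alpha+\xi\beta)-(\alpha+\xi'\beta)\|_p\leq2\|W\|_p.
\]

{\bf(b)} If the CLT is universal, apply {\bf(a)} to i.i.d.\ inputs that are not sub-Gaussian; this shows that $\tau(a_n)\to0$. For the converse, truncate the arrays at order $q$ and apply Lemma \ref{l:swap} with $H=\emptyset$. By tightness, the truncation error tends to zero in $L^2$ as $q\to\infty$, uniformly in $n$ and in the inputs.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Let $F_n$ be the variable $F$ associated with $a_n$. The influences outside $H_n$ are at most $m(a_n)^{1/q}\to0$. By Lemma \ref{l:swap}, the CLT for $\X$ is equivalent to the convergence in law of $F_n$ to $N$. Also, $A_n\to0$ in $L^2$ by (\ref{e:A}).

Assume that $V_n\to1$ and $\kappa_n\to0$ in probability. By Lemma \ref{l:stein}, the conditional characteristic function of $F_n$ at any point $t$ tends to $e^{-t^2/2}$ in probability. Bounded convergence gives the CLT.

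Conversely, assume that $F_n$ converges in law to $N$. The second moments are bounded, so $d_W(F_n,N)\to0$. For each fixed $p$, condition (\ref{e:close}) thus holds for large $n$. Proposition \ref{p:cond} gives, for all $\varepsilon>0$,
\[
\limsup_n\p(\kappa_n>\varepsilon)\leq\frac1p+\frac C{\varepsilon\sqrt p},\qquad
\limsup_n\E|A_n^2+V_n-1|\leq Cp^{-1/8}.
\]
Letting $p\to\infty$, we find that $\kappa_n\to0$ in probability and that
\begin{equation}\label{e:flat}
\E|A_n^2+V_n-1|\to0.
\end{equation}
In particular, $V_n\to1$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
{\bf(2)} $\Leftrightarrow$ {\bf(3)}. By uniform integrability, the map $\nu\mapsto\int|x^2-1|\,\nu(dx)$ is continuous on the compact set $\LL(\X)$. The only centered law at which it vanishes is the Rademacher law.

\smallskip
{\bf(3)} $\Rightarrow$ {\bf(1)}. Consider first any normalized array $a$ of order at most $q$, and let $i\in H$. Write $F=\alpha+X_i\beta$, where $(\alpha,\beta)$ does not involve $X_i$. Then $\E[\beta^2]=\Inf_i(a)$ and $\E[\alpha^2]=1-\Inf_i(a)$. Hence
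\[
\E[F^2\,|\,X_i]-1=\Inf_i(a)(X_i^2-1)+\rho_iX_i,\qquad
\rho_i=2\E[\alpha\beta]=2\sum_{\emptyset\neq S\not\ni i}a(S)a(S\cup\{i\}).
\]
Since $X_i$ is $\mathcal F$-measurable, (\ref{e:cond}) and Jensen's inequality give
\begin{equation}\label{e:onevar}
\E\big|\Inf_i(a)(X_i^2-1)+\rho_iX_i\big|\leq\E|A^2+V-1|,\qquad i\in H.
\end{equation}
If $a$ is homogeneous, then $\rho_i=0$, because $S$ and $S\cup\{i\}$ have different sizes. Recalling the definition of $H$, we deduce that
\begin{equation}\label{e:tau}
\tau(a)\leq m(a)^{1/q}+\theta^{-1}\,\E|A^2+V-1|.
\end{equation}
Now let $\{a_n\}$ be a negligible homogeneous sequence satisfying the CLT for $\X$. Then $\tau(a_n)\to0$ by (\ref{e:flat}) and (\ref{e:tau}), and the CLT is universal by Proposition \ref{p:tail}{\bf(b)}.

\smallskip
{\bf(1)} $\Rightarrow$ {\bf(2)}. Suppose that $X_{i_n}$ converges in law to a Rademacher variable, for some indices $i_n$ that need not be distinct. Choose disjoint sets $S_{n,1},\ldots,S_{n,n}$ of size $q-1$, none containing $i_n$, and define $a_n$ by
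\[
Q(a_n,\X)=X_{i_n}\cdot n^{-1/2}\sum_{j=1}^nX_{S_{n,j}}.
\]
The second factor is independent of the first. It converges in law to $N$, by Lemma \ref{l:ui} and Lindeberg's theorem. So $\{a_n\}$ is negligible and satisfies the CLT for $\X$. Since $\tau(a_n)=1$, this CLT is not universal.

The final assertion of the theorem follows from {\bf(1)} and Theorem \ref{t:npr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tails}]
{\bf(a)} The assumption excludes the Rademacher law from $\LL(\X)$. By Theorem \ref{t:main}, it suffices to show that a homogeneous sequence satisfying the CLT for $\X$ is negligible.

Suppose it is not. Along a subsequence, there are sets $S_n$ such that $a_n(S_n)\to b\neq0$ and $X_{S_n}$ converges in law to a product $\Pi$ of $q$ independent variables with laws in $\LL(\X)$. By homogeneity,
\[
\E[Q(a_n,\X)\,|\,X_i:i\in S_n]=a_n(S_n)X_{S_n}.
\]
Apply Jensen's inequality with the function $(|x|-t)_+$, $t\geq0$. We may pass to the limit because the second moments are bounded, and we obtain
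\[
\p(|b\Pi|>t+1)\leq\E(|b\Pi|-t)_+\leq\E(|N|-t)_+\leq e^{-t^2/2}.
\]
Thus $\Pi$ is sub-Gaussian, a contradiction.

In the i.i.d.\ case, $\|\Pi\|_p=\|X_1\|_p^q$. So $\Pi$ is sub-Gaussian if and only if $\E|X_1|^{2qk}\leq(Kk)^k$ for some $K$ and all integers $k\geq1$. Expanding the exponential shows that this is the negation of (\ref{e:tail}).

\smallskip
{\bf(b)} We use the known fact that $\log|N|$ is infinitely divisible (see e.g.\ \cite{pinelis}). Indeed, $\E|N|^s=2^{s/2}\Gamma(\frac{s+1}2)/\Gamma(\frac12)$ for $s>-1$. By the Weierstrass product for the Gamma function, $\log|N|$ has the law of a constant plus $\sum_{k\geq0}(1-\zeta_k)/(2k+1)$, with independent standard exponential variables $\zeta_k$.

Let $L_1,L_2,\ldots$ be i.i.d., independent of ${\bf E}$, and such that $L_1+\cdots+L_q$ has the law of $\log|N|$. Put $X_i=e_i\exp(L_i)$. Then $X_1\cdots X_q$ is standard Gaussian, and $\E|X_1|^p=(\E|N|^p)^{1/q}$ for $p>0$. In particular $\X$ is an input sequence. The constant sequence of arrays associated with the monomial $X_1\cdots X_q$ satisfies the CLT for $\X$ but not for ${\bf E}$. Finally, Stirling's formula gives $(\E|X_1|^{2qk}/k!)^{1/k}\to2q$, so that $\E\exp(c|X_1|^{2q})=\infty$ for $c>1/(2q)$.
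\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rate}]
In this proof, constants may also depend on $B$ and $\theta$. Both left-hand sides are at most $2$, so we may assume that $\delta$ is small. By Lemma \ref{l:swap}, $d_W(F,N)\leq C\delta^{1/(6q)}$. Let $p$ be the integer part of $(\log1/\delta)^{8/9}$. Since $p\log p=o(\log1/\delta)$, condition (\ref{e:close}) holds for small $\delta$. Proposition \ref{p:cond}{\bf(b)} and (\ref{e:tau}) then give
\[
\tau(a)\leq\delta^{1/q}+C(p^{-1/8}+\delta^{1/4})\leq C(\log1/\delta)^{-1/9}.
\]
Lemma \ref{l:swap}, applied with $H=\emptyset$, yields $d_W(Q(a,\Y),N)\leq\delta+C\tau(a)^{1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:orders}]
{\it Sufficiency in} {\bf(a)}. The function $(\nu,\rho)\mapsto\int|x^2-1+\rho x|\,\nu(dx)$ is continuous on $\LL(\X)\times\R$. It tends to infinity with $|\rho|$, uniformly in $\nu$, because $\int|x|\,\nu(dx)$ is bounded away from zero on $\LL(\X)$. It can vanish only if $\nu$ is supported by two points. Under our assumption, its infimum $\theta'$ is therefore positive. By (\ref{e:onevar}), inequality (\ref{e:tau}) holds for every normalized array of order at most $q$, with $\theta'$ in place of $\theta$. We conclude by (\ref{e:flat}) and Proposition \ref{p:tail}{\bf(b)}.

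\smallskip
{\it Sufficiency in} {\bf(b)}. Proposition \ref{p:tail}{\bf(a)}, with $W=N$, shows that the CLT for $\X$ implies $\tau(a_n)\to0$. The CLT is then universal by Proposition \ref{p:tail}{\bf(b)}.

\smallskip
To prove necessity, let $X_{i_n}$ converge in law to a variable $\xi$ of the excluded type. By Proposition \ref{p:tail}{\bf(b)}, it is enough to construct a negligible sequence in the relevant class that satisfies the CLT for $\X$ and for which the influence of $i_n$ does not vanish. Let $J_n$ be a set of $n$ indices not containing $i_n$, and put
\[
U_{n,k}=\binom nk^{-1/2}\sum_{S\subset J_n,\ |S|=k}X_S.
\]
Let $h_k$ be the orthonormal Hermite polynomials. For each fixed $r$ we have the classical convergence
\begin{equation}\label{e:hermite}
(U_{n,1},\ldots,U_{n,r})\overset{\rm law}{\longrightarrow}(h_1(N),\ldots,h_r(N)).
\end{equation}
Indeed, the elementary symmetric polynomials in $n$ signs satisfy $\sigma_1\sigma_k=(k+1)\sigma_{k+1}+(n-k+1)\sigma_{k-1}$. After normalization, this becomes the Hermite recursion in the limit, which proves (\ref{e:hermite}) for ${\bf E}$. The influences in $U_{n,k}$ are at most $k/n$, so Lemma \ref{l:swap} and the Cram\'er--Wold device extend (\ref{e:hermite}) to $\X$.

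\smallskip
{\it Necessity in} {\bf(a)}. If $\xi$ takes two values, choose real numbers $u$ and $v\neq0$ such that $u+v\xi$ takes the values $\pm1$. Then $u^2+v^2=1$. The sums $(u+vX_{i_n})U_{n,1}$ are normalized, negligible and of order at most $2$. They converge in law to $N$, and the influence of $i_n$ equals $v^2$.

\smallskip
{\it Necessity in} {\bf(b)}. Let $\xi$ be sub-Gaussian, and choose $b>0$ such that $\E e^{b^2\xi^2}<\infty$. Let $\gamma$ be the law of $N$. Let $\nu$ be the law of $N/\sqrt2+be_1\xi$, where $N$, $e_1$ and $\xi$ are independent. Since $(x-y)^2\geq x^2/2-y^2$, the density of $\nu$ satisfies
\[
\pi^{-1/2}\,\E e^{-(x-be_1\xi)^2}\leq\pi^{-1/2}e^{-x^2/2}\,\E e^{b^2\xi^2}.
\]
Hence $\gamma=\varepsilon\nu+(1-\varepsilon)\nu'$ for some $\varepsilon\in(0,1)$ and some symmetric law $\nu'$ with finite variance.

Define a pair $(\alpha,\beta)$, independent of $\xi$, as a mixture. With probability $\varepsilon$ it is distributed as $(N/\sqrt2,be_1)$. Otherwise $\alpha$ has law $\nu'$ and $\beta=0$. Then $\alpha+\xi\beta$ is standard Gaussian, and
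\[
\E[\alpha]=\E[\beta]=0,\qquad\E[\alpha^2]+\E[\beta^2]=1,\qquad\E[\beta^2]=\varepsilon b^2.
\]
Every law on $\R^2$ is a Borel image of $\gamma$. We may thus represent $(\alpha,\beta)$ as $(u(N),v(N))$, where $u=\sum_{k\geq1}u_kh_k$ and $v=\sum_{k\geq1}v_kh_k$ in $L^2(\gamma)$. Consider the multilinear polynomials
\[
\sum_{k=1}^{n-1}(u_k+v_kX_{i_n})\,U_{n,k}.
\]
Their variances tend to $\sum_k(u_k^2+v_k^2)=1$, and their coefficients are at most $n^{-1/2}$ in absolute value. The terms with $k>r$ have total variance at most $\sum_{k>r}(u_k^2+v_k^2)$. After normalization (for large $n$), the sequence is therefore negligible and tight. By (\ref{e:hermite}), it converges in law to $u(N)+\xi v(N)$, which is standard Gaussian. The influence of $i_n$ tends to $\varepsilon b^2>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:two}]
Suppose that $\tau(a_n)\not\to0$, and let $W$ be the common limit. If $W$ is standard Gaussian, then $X_1$ and $Y_1$ are sub-Gaussian by Proposition \ref{p:tail}{\bf(a)}. If $\Y=\G$, then $W$ has moments of all orders by (\ref{e:nelson}) and Fatou's lemma, and so has $X_1$ by the same proposition. In both cases the two laws have moments of all orders, and the law of $Y_1$ is determined by its moments.

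There is thus a smallest $k$ such that $D=\E[X_1^k]-\E[Y_1^k]\neq0$, and $k$ is even by symmetry. Replace the inputs one at a time, as in the proof of Lemma \ref{l:swap}. At step $i$, the binomial formula gives
\[
\E(\alpha+X_i\beta)^k-\E(\alpha+Y_i\beta)^k=D\,\E[\beta^k],\qquad\text{and}\qquad\E[\beta^k]\geq\Inf_i(a_n)^{k/2}.
\]
No two of these increments have opposite signs. Hence
\[
\big|\E[Q(a_n,\X)^k]-\E[Q(a_n,\Y)^k]\big|\geq|D|\,\tau(a_n)^{k/2}.
\]
By (\ref{e:hyper}), both moments converge to $\E[W^k]$. This forces $\tau(a_n)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:multi}]
Only {\bf(1)} $\Rightarrow$ {\bf(3)} requires an argument. We have $\tau(a_{n,j})\to0$ for each $j$. This follows from Theorems \ref{t:main} and \ref{t:npr} if $q_j\geq2$, and from $\tau(a_{n,j})=m(a_{n,j})^2$ if $q_j=1$. By Lemma \ref{l:swap}, each $Q(a_{n,j},\G)$ converges in law to $N$. The theorem of Peccati and Tudor then gives {\bf(3)} for $\Y=\G$. The maximal influence of any fixed linear combination of the arrays $a_{n,j}$ tends to zero. Lemma \ref{l:swap} and the Cram\'er--Wold device therefore give {\bf(3)} for every $\Y$.
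\end{proof}

\end{document}
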